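# A median formula for pairwise likelihood estimators of the Ornstein–Uhlenbeck process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, Bevilacqua and Velandia described the fixed-domain behaviour of two pairwise likelihood estimators of the microergodic parameter of an Ornstein–Uhlenbeck process. We give a short, self-contained proof of their consistency, inconsistency and asymptotic normality theorems. All three follow from one formula: up to $O(1/n)$, each estimator is a normalized quadratic variation clipped to an explicit interval. The only limit theorems used are the Borel–Cantelli lemma and Lyapunov's central limit theorem. The formula also shows that the original normality statement is false in certain boundary cases, which we identify exactly.

## 1. Setting and results

### 1.1 The estimators

Let $Z$ be a centered Gaussian process on $[0,1]$ with continuous paths and covariance $v_0e^{-\theta_0|s-t|}$, where $\theta_0,v_0>0$. For each $n$ we observe $Z$ at arbitrary deterministic points $0\le s_1<\dots<s_n\le1$, which may depend on $n$. The parameter to be estimated is $m_0=\theta_0v_0$.

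Fix weights $w_k\ge0$, $k\ge1$, not all zero, and put
$$
w=\sum_k w_k,\qquad \kappa=\sum_k kw_k,\qquad N=\sum_{k<n}(n-k)w_k .
$$
We assume $\kappa<\infty$. Then $nw-\kappa\le N\le nw$, and we take $n$ large enough that $N>0$. For a pair of indices $i<j$ write
$$
x=Z(s_i),\qquad y=Z(s_j),\qquad h=s_j-s_i .
$$
We denote the weighted average over pairs by $\langle F\rangle=N^{-1}\sum_{i<j}w_{j-i}F_{ij}$.

For candidate parameters $(\theta,v)$ let
$$
\ell(y\mid x)=\log v+\log(1-e^{-2\theta h})+\frac{(y-e^{-\theta h}x)^2}{v(1-e^{-2\theta h})}.
$$
The pairwise criterion and the pairwise conditional criterion are
$$
p\ell_n=N\big\langle \ell(y\mid x)+\log v+x^2/v\big\rangle,\qquad
pc\ell_n=N\big\langle \ell(y\mid x)+\ell(x\mid y)\big\rangle .
$$
They are minimized over a set $J$ of one of the forms
$$
[a,b]\times[c,d],\qquad [a,b]\times(0,\infty),\qquad (0,\infty)\times[c,d],
$$
where $0<a\le b<\infty$ and $0<c\le d<\infty$. To treat these together, **we set $c=0$, $d=\infty$ in the second case and $a=0$, $b=\infty$ in the third.**

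If $(\hat\theta,\hat v)$ is any measurable choice of minimizer, the estimator is $\hat m=\hat\theta\hat v$. We write $\hat m_{p\ell}$ or $\hat m_{pc\ell}$ to specify the criterion. We show below that minimizers exist for all large $n$, almost surely. When none exists, $\hat m$ is arbitrary.

Finally, let
$$
W_{ij}=\frac{y-e^{-\theta_0h}x}{\sqrt{v_0(1-e^{-2\theta_0h})}},\qquad
T=\sum_{i<j}w_{j-i}(W_{ij}^2-1),\qquad
\tau_n^2=\frac{\operatorname{var}T}{n}.
$$

**Theorem 1.** *Assume that $J$ contains a point with $\theta v=m_0$, that is, $ac\le m_0\le bd$.*

**(A)** *If $ad\le m_0\le bc$, then $\hat m_{p\ell}\to m_0$ almost surely. Otherwise $\hat m_{p\ell}$ does not converge to $m_0$ in probability.*

**(B)** *In all cases, $\hat m_{pc\ell}\to m_0$ almost surely.*

**(C)** *The convergence*
$$
X_n:=\frac{\sqrt n\,w}{\tau_n m_0}\,(\hat m-m_0)\ \xrightarrow{\ \mathcal D\ }\ \mathcal N(0,1)\tag{1}
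$$
*holds for $\hat m_{p\ell}$ if $ad<m_0<bc$, and for $\hat m_{pc\ell}$ if $ac<m_0<bd$.*

**(D)** *In all remaining cases, (1) is false.*

### 1.2 Previous results

Ying [2] proved strong consistency and asymptotic normality of the full maximum likelihood estimator of $m_0$. The pairwise results are due to Bachoc, Bevilacqua and Velandia [1], for finitely supported weights.

- Part (A) is Theorem 1 of [1]. Its cases (i) and (ii) are the rectangles. Its case (iii) is $J=[a,b]\times(0,\infty)$, where $ad=\infty$. Its case (iv) is $J=(0,\infty)\times[c,d]$, where $ad=0$ and $bc=\infty$.
- Part (B) is Theorem 2 of [1].
- Part (C) is Theorem 3 of [1], which also assumes $\max_i(s_{i+1}-s_i)\to0$.

Theorem 3 of [1] is stated with non-strict inequalities, and **in that form it is false**. For example, $J=\{(\theta_0,v_0)\}$ satisfies its hypotheses and makes both estimators constant. Parts (C) and (D) together prove that theorem in every case in which it is true.

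The proof in [1] is the only one I know. It rewrites the criteria in terms of full likelihoods of subsamples. It then takes several estimates from inside Ying's proofs: a uniform likelihood expansion, separate bounds for small and large $\theta$, and a score expansion. Inconsistency is proved by two different comparison arguments and a lemma from [3]. Normality uses a case-by-case covariance expansion and a central limit theorem for dependent arrays [4]. The details of (B) for $J=[a,b]\times(0,\infty)$ are omitted. Later fixed-domain work on composite likelihood, such as [5, 6], concerns other criteria or other models.

### 1.3 What is new

Put $\varepsilon=1$ for the pairwise criterion and $\varepsilon=0$ for the conditional one. Write $\operatorname{med}$ for the median of three numbers. Thus, for $\alpha\le\beta$, the number $\operatorname{med}\{\alpha,q,\beta\}$ is the point of $[\alpha,\beta]$ nearest to $q$, and it is 1-Lipschitz in $q$. Define
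$$
Q=\Big\langle\frac{(y-x)^2}{2h}\Big\rangle,\qquad
S=\Big\langle\frac{x^2+y^2}{2}\Big\rangle,\qquad
g(\theta)=\operatorname{med}\Big\{c\theta,\ \frac{Q+\varepsilon\theta S}{1+\varepsilon},\ d\theta\Big\},
$$
with $g(0)=0$ and $g(\infty)=\infty$. The function $g$ is nondecreasing.

**Theorem 2 (median formula).** *Almost surely, minimizers exist for all large $n$, and every minimizer satisfies*
$$
\hat m=\operatorname{med}\{g(a),\,Q,\,g(b)\}+O(1/n).\tag{2}
$$

Throughout, $O(\cdot)$ bounds on random quantities are pathwise. Their constants may depend on the path of $Z$, but not on $n$ or on the choice of minimizer.

The contribution of this paper is formula (2), its elementary proof, and the deduction of Theorem 1 from it. One argument covers both estimators and all three shapes of $J$, and it uses no result from [1–4]. The same argument allows infinitely many nonzero weights and removes the mesh condition from (C). Part (D) is also new.

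Several ingredients are borrowed. The variables $W_{ij}$ come from [2, 1]. Recovering a covariance parameter from a quadratic variation is classical [7]. Bounding a profile estimator by its values at the two ends of the range of $\theta$ is an idea used by Kaufman and Shaby [8] for the full likelihood. The diagonalization in Lemma 3 and the arguments in Lemmas 4 and 5 are standard Gaussian techniques.

Sections 2–5 prove Theorem 2 and parts (A)–(C). Section 6 is needed only for (D).

## 2. A common form for the two criteria

If $z_1,\dots,z_n\in[0,R]$ and $k<n$, then $\sum_{i=1}^{n-k}(z_{i+k}-z_i)$ is the sum of the last $k$ terms minus the sum of the first $k$. Its absolute value is therefore at most $kR$. Taking $z_i=s_i$ and $z_i=Z(s_i)^2$ gives
$$
\langle h\rangle\le\kappa/N=O(1/n),\qquad \langle y^2-x^2\rangle=O(1/n).\tag{3}
$$

For $t>0$ we have the identity
$$
\frac{(y-e^{-t}x)^2}{1-e^{-2t}}
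=\frac{(y-x)^2}{2\sinh t}+\frac{x^2+y^2}{2}\tanh\frac t2+\frac{y^2-x^2}{2}.\tag{4}
$$
To check it, put $\rho=e^{-t}$, so that $1/(2\sinh t)=\rho/(1-\rho^2)$ and $\tanh(t/2)=(1-\rho)/(1+\rho)$, and compare the coefficients of $x^2$, $xy$ and $y^2$.

Set
$$
D(\theta)=\Big\langle\log\frac{1-e^{-2\theta h}}{2h}\Big\rangle,\qquad
H(\theta)=\Big\langle\frac{(y-x)^2}{2\sinh\theta h}+\frac{x^2+y^2}{2}\tanh\frac{\theta h}{2}\Big\rangle\ \ge0 .
$$
By (4), up to the additive constant $\langle\log 2h\rangle$, the functions $p\ell_n/N$ and $pc\ell_n/(2N)$ equal
$$
L(\theta,v)=(1+\varepsilon)\log v+D(\theta)+\frac{H(\theta)+\varepsilon S}{v},\tag{5}
$$
with $\varepsilon=1$ and $\varepsilon=0$ respectively.

Consider the three functions
$$
f_1(t)=\log\frac{1-e^{-2t}}{2t},\qquad f_2(t)=\frac1{\sinh t}-\frac1t,\qquad f_3(t)=\tanh\frac t2 .
$$
Each extends smoothly to $t=0$ with value $0$, and each has a derivative tending to $0$ at infinity. Hence all three have bounded derivatives on $[0,\infty)$. We can write
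$$
D(\theta)=\log\theta+A(\theta),\qquad H(\theta)=Q/\theta+B(\theta),\tag{6}
$$
where
$$
A(\theta)=\langle f_1(\theta h)\rangle,\qquad
B(\theta)=\tfrac12\big\langle (y-x)^2f_2(\theta h)+(x^2+y^2)f_3(\theta h)\big\rangle .
$$
Differentiating in $\theta$ produces a factor $h$, and the path of $Z$ is bounded. So (3) gives
$$
A(0)=B(0)=0,\qquad \sup_{\theta\ge0}\big(|A'(\theta)|+|B'(\theta)|\big)=O(1/n).\tag{7}
$$

## 3. The quadratic variation

Average (4) at $t=\theta_0h$ and use (3), (6) and (7). This gives $v_0\langle W^2\rangle=Q/\theta_0+O(1/n)$. Since $\langle W^2\rangle=1+T/N$, we obtain
$$
Q=m_0\,(1+T/N)+O(1/n).\tag{8}
$$

**Lemma 3.** *We have $2N^2/n^2\le\tau_n^2\le2\kappa N/n$, so $\tau_n$ is bounded away from $0$ and $\infty$. Moreover, $T/(\sqrt n\,\tau_n)\xrightarrow{\mathcal D}\mathcal N(0,1)$, and $Q\to m_0$ almost surely.*

*Proof.* Write the observations as a linear function of a standard Gaussian vector $\xi\in\mathbb R^n$. Each $W_{ij}$ has variance $1$, so $W_{ij}=u_{ij}^\top\xi$ for a unit vector $u_{ij}$. Thus
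$$
T=\xi^\top\Gamma\xi-N,\qquad \Gamma=\sum_{i<j}w_{j-i}\,u_{ij}u_{ij}^\top,\qquad \operatorname{tr}\Gamma=N .
$$
The covariance formula shows that $W_{ij}$ is uncorrelated with $Z(s)$ for all $s\le s_i$. Hence, for fixed $k$, the vectors $u_{i,i+k}$ with $i$ in one residue class modulo $k$ are orthonormal. Bessel's inequality, applied to each of the $k$ classes, gives $0\le z^\top\Gamma z\le\kappa|z|^2$ for all $z\in\mathbb R^n$. After rotating $\xi$, we therefore have
$$
T=\sum_{r=1}^n\lambda_r(\xi_r^2-1),\qquad 0\le\lambda_r\le\kappa,\qquad \sum_r\lambda_r=N .
$$
So $n\tau_n^2=2\sum_r\lambda_r^2$. This is at most $2\kappa N$, and it is at least $2N^2/n$ by the Cauchy–Schwarz inequality.

The $n$ summands of $T$ are independent and centered, and have uniformly bounded fourth moments. Since $\operatorname{var}T$ is of order $n$, Lyapunov's theorem gives the normal limit. The same moment bound gives $\mathbb E\,T^4=O(n^2)$, so $\mathbb P(|T|>\delta N)=O(n^{-2})$ for every $\delta>0$. By the Borel–Cantelli lemma, $T/N\to0$ almost surely, and (8) gives $Q\to m_0$. $\square$

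## 4. Proof of the median formula

Fix a path on which $Q>0$ for all large $n$ and $Q\to m_0$. Almost every path has these properties. The rest of this section is deterministic.

**Step 1: minimizers exist, and $\hat\theta=O(1)$.** This is clear for a rectangle. If $J=[a,b]\times(0,\infty)$, then $H$ is continuous and positive on $[a,b]$. Hence $L\to\infty$, uniformly in $\theta$, as $v\to0$ or $v\to\infty$, and the claim follows.

Now let $J=(0,\infty)\times[c,d]$. The inequality $1-e^{-u}\ge u/(1+u)$ and Jensen's inequality give
$$
D(\theta)\ge-\big\langle\log(1/\theta+2h)\big\rangle\ge-\log\big(1/\theta+2\langle h\rangle\big).
$$
By (6) and (7), there is a constant $C\ge0$ such that $D(1)+H(1)/c\le C$ for all $n$. Since $H\ge0$,
$$
L(\theta,v)-L(1,v)\ge-\log\big(1/\theta+2\langle h\rangle\big)-C .
$$
For large $n$ we have $4\langle h\rangle\le e^{-C}$, and then the right side is positive for all $\theta>2e^C$. So the minimization can be restricted to $\theta\le2e^C$. As $\theta\to0$, the term $Q/(\theta v)$ forces $L\to\infty$ uniformly in $v\in[c,d]$. Hence the minimum is attained.

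**Step 2: vary $v$.** By (5), $L(\theta,\cdot)$ decreases up to $(H(\theta)+\varepsilon S)/(1+\varepsilon)$ and increases afterwards. Therefore
$$
\hat v=\operatorname{med}\Big\{c,\ \frac{H(\hat\theta)+\varepsilon S}{1+\varepsilon},\ d\Big\}.
$$
Multiply by $\hat\theta$. By (6), (7) and Step 1, $\hat\theta H(\hat\theta)=Q+O(1/n)$, so
$$
\hat m=g(\hat\theta)+O(1/n).\tag{9}
$$
In particular $\hat m=O(1)$. Write $\lesssim$ for an inequality that holds up to an additive $O(1/n)$. Since $g$ is nondecreasing,
$$
g(a)\lesssim\hat m\lesssim g(b).\tag{10}
$$

**Step 3: vary $\theta$.** By (5)–(7) and the boundedness of $\hat\theta$ and $\hat m$,
$$
\hat\theta^2\hat v\;\partial_\theta L(\hat\theta,\hat v)
=\hat m-Q+\hat\theta\hat m A'(\hat\theta)+\hat\theta^2B'(\hat\theta)
=\hat m-Q+O(1/n).
$$
If $\hat\theta>a$, this derivative is at most $0$, so $\hat m\lesssim Q$. If $\hat\theta=a$, then $\hat m\lesssim g(a)$ by (9). Likewise, $\hat\theta<b$ gives $Q\lesssim\hat m$, and $\hat\theta=b$ gives $g(b)\lesssim\hat m$. In all cases,
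$$
\min\{Q,g(b)\}\lesssim\hat m\lesssim\max\{Q,g(a)\}.
$$
Combining this with (10) gives
$$
\max\big\{g(a),\min\{Q,g(b)\}\big\}\ \lesssim\ \hat m\ \lesssim\ \min\big\{g(b),\max\{Q,g(a)\}\big\}.
$$
Since $g(a)\le g(b)$, both outer expressions equal $\operatorname{med}\{g(a),Q,g(b)\}$. This proves Theorem 2. $\square$

## 5. Proof of Theorem 1 (A)–(C)

### Consistency and normality

By Theorem 2, both estimators have the form
$$
\hat m=\operatorname{med}\{\alpha,Q,\beta\}+O(1/n),
$$
with the following endpoints.

- For $\hat m_{p\ell}$, take $\alpha=g(a)\le ad$ and $\beta=g(b)\ge bc$.
- For $\hat m_{pc\ell}$, we may take $\alpha=ac$ and $\beta=bd$. Indeed, here $g(\theta)=\operatorname{med}\{c\theta,Q,d\theta\}$. If $Q<ac$ then $g(a)=ac$, if $Q>bd$ then $g(b)=bd$, and otherwise $g(a)\le Q\le g(b)$.

In (B), and in (A) when $ad\le m_0\le bc$, the interval $[\alpha,\beta]$ contains $m_0$. Hence, by Lemma 3,
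$$
|\hat m-m_0|\le|Q-m_0|+O(1/n)\to0\quad\text{almost surely}.
$$

Under the hypotheses of (C), the interval $[\alpha,\beta]$ contains a fixed neighbourhood of $m_0$. Almost surely it then contains $Q$ for all large $n$, so $\hat m=Q+O(1/n)$. By (8) and the lower bound on $\tau_n$,
$$
X_n=\frac{nw}{N}\cdot\frac{T}{\sqrt n\,\tau_n}+O(n^{-1/2}).
$$
Since $nw/N\to1$, Lemma 3 gives (1).

### Inconsistency

**Lemma 4.** *For every $r>0$, the events $\{\min_{[0,1]}|Z|>r\}$ and $\{\max_{[0,1]}|Z|<r\}$ have positive probability.*

*Proof.* The continuous process $Y(s)=Z(s)-e^{-\theta_0s}Z(0)$ is independent of $Z(0)$. Choose $M$ with $\mathbb P(\max|Y|\le M)>0$. The first event occurs whenever $\max|Y|\le M$ and $|Z(0)|>e^{\theta_0}(M+r)$.

Since $C[0,1]$ is separable, some open ball of radius $r/2$ contains $Z$ with positive probability. For an independent copy $Z'$, it follows that $\mathbb P(\max|Z-Z'|<r)>0$. The process $(Z-Z')/\sqrt2$ has the same law as $Z$, which proves the second claim. $\square$

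Let $\varepsilon=1$, and note that $\min Z^2\le S\le\max Z^2$.

If $ad>m_0$, then $a>0$, and $E_+=\{a\min Z^2>2m_0\}$ has positive probability. We have $g(a)\ge\min\{ad,(Q+aS)/2\}$. So, by (10), almost surely on $E_+$,
$$
\liminf_n\hat m_{p\ell}\ge\min\{ad,\tfrac32m_0\}>m_0 .
$$

If $bc<m_0$, then $b<\infty$, and $E_-=\{b\max Z^2<m_0/2\}$ has positive probability. We have $g(b)\le\max\{bc,(Q+bS)/2\}$. So, by (10), almost surely on $E_-$,
$$
\limsup_n\hat m_{p\ell}\le\max\{bc,\tfrac34m_0\}<m_0 .
$$

In either case, no subsequence of $\hat m_{p\ell}$ converges to $m_0$ almost surely. Hence $\hat m_{p\ell}$ does not converge to $m_0$ in probability. This completes the proof of (A), (B) and (C). $\square$

**Remark.** Formula (2) also describes the estimator when it is inconsistent. For example, if $J=[a,b]\times(0,\infty)$, then
$$
\hat m_{p\ell}=\tfrac12\big(m_0+\operatorname{med}\{aS,\,m_0,\,bS\}\big)+o(1)\quad\text{almost surely}.
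$$

## 6. The boundary cases: proof of (D)

We need the fact that $T$ is asymptotically independent of any fixed event.

**Lemma 5.** *For every event $E\in\sigma(Z)$, we have $\mathbb P(E\cap\{T\le0\})\to\mathbb P(E)/2$.*

*Proof.* Every such event can be approximated in probability by events that depend on finitely many values of $Z$. So we may assume $E\in\mathcal F=\sigma(Z(t_1),\dots,Z(t_p))$.

In the notation of Lemma 3, write $\xi=\eta+\xi'$, where $\eta=\mathbb E[\xi\mid\mathcal F]$ and $\xi'$ is independent of $\mathcal F$. The covariance matrices of $\eta$ and $\xi'$ sum to the identity, and the first has rank at most $p$. Hence $\mathbb E|\eta|^2\le p$ and $\mathbb E(\eta^\top\Gamma\xi')^2\le\mathbb E|\Gamma\eta|^2\le\kappa^2p$.

The variable $T'=\xi'^\top\Gamma\xi'-N$ is independent of $E$, and
$$
\mathbb E|T-T'|=\mathbb E\big|\eta^\top\Gamma\eta+2\eta^\top\Gamma\xi'\big|\le\kappa p+2\kappa\sqrt p .
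$$
So $(T-T')/(\sqrt n\,\tau_n)\to0$ in probability. By Lemma 3, the pair $\big(\mathbf 1_E,\,T/(\sqrt n\,\tau_n)\big)$ converges in law to $(\mathbf 1_E,G)$, where $G$ is standard normal and independent of $E$. The claim follows. $\square$

For $\hat m_{pc\ell}$, the cases not covered by (C) are $m_0=ac$ and $m_0=bd$. Since $ac\le\hat m\le bd$, the variable $X_n$ is then always nonnegative or always nonpositive. So (1) fails.

For $\hat m_{p\ell}$, (1) fails in the inconsistent cases because $\tau_n$ is bounded. The remaining cases are $ad\le m_0\le bc$ with at least one equality.

- Suppose $ad=m_0$. Almost surely on $E_+$, we have $g(a)=m_0$ for large $n$. By (2) and (8), $\hat m_{p\ell}=m_0+O(1/n)$ on $E_+\cap\{T\le0\}$.
- Suppose $bc=m_0$. Almost surely on $E_-$, we have $g(b)=m_0$ for large $n$. By (2) and (8), $\hat m_{p\ell}=m_0+O(1/n)$ on $E_-\cap\{T>0\}$.

Let $E$ be $E_+$ or $E_-$ accordingly. Lemma 5 gives
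$$
\liminf_n\mathbb P(|X_n|\le\delta)\ge\mathbb P(E)/2>0\qquad\text{for every }\delta>0 .
$$
Thus any limit law of $X_n$ has an atom at $0$, and (1) fails. $\square$

## References

1. F. Bachoc, M. Bevilacqua and D. Velandia, Composite likelihood estimation for a Gaussian process under fixed domain asymptotics, *J. Multivariate Anal.* 174 (2019), 104534. Statements and numbering are quoted from arXiv:1807.08988.
2. Z. Ying, Asymptotic properties of a maximum likelihood estimator with data from a Gaussian process, *J. Multivariate Anal.* 36 (1991), 280–296.
3. A. F. López-Lopera, F. Bachoc, N. Durrande and O. Roustant, Finite-dimensional Gaussian approximation with linear inequality constraints, *SIAM/ASA J. Uncertain. Quantif.* 6 (2018), 1224–1255.
4. M. H. Neumann, A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics, *ESAIM Probab. Stat.* 17 (2013), 120–134.
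5. F. Bachoc and A. Lagnoux, Fixed-domain asymptotic properties of maximum composite likelihood estimators for Gaussian processes, *J. Statist. Plann. Inference* 209 (2020), 62–75.
6. N. Chenavier and C. Y. Robert, Asymptotic properties of maximum composite likelihood estimators for max-stable Brown–Resnick random fields over a fixed-domain, arXiv:2503.05880.
7. G. Baxter, A strong limit theorem for Gaussian processes, *Proc. Amer. Math. Soc.* 7 (1956), 522–527.
8. C. G. Kaufman and B. A. Shaby, The role of the range parameter for estimation and prediction in geostatistics, *Biometrika* 100 (2013), 473–484.
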